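\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tww}{\operatorname{tww}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\mfd}{\mathcal{M}}
\newcommand{\prt}{\mathcal{P}}
\newcommand{\fil}{\mathcal{W}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The Twin-Width of $d$-Manifolds Is of Order $\sqrt{d}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using stellar subdivisions, we show that every compact triangulable $d$-manifold has a simplicial triangulation whose dual graph has twin-width less than $\sqrt{8(d+1)}$. The previous bound, due to Bonnet and Husz\'ar, was $d^{O(d)}$ and required smoothness. Our bound is optimal up to a constant factor: every simplicial triangulation of the $d$-torus has twin-width greater than $\sqrt d-6$. To prove this, we show that a closed triangulation of smaller twin-width bounds a $(d+1)$-dimensional complex with no new faces of low dimension, which forces its middle homology to vanish. In dimensions three, four and five we determine the best possible bound exactly; it is four. We also show that the recent bound of four for generalized (non-simplicial) triangulations is sharp in every dimension $d\geq 3$.
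\end{abstract}

\section{Introduction}
\label{sec:intro}

Many hard problems about a triangulated manifold become tractable when the dual graph of the triangulation has bounded treewidth, see, e.g., \cite{BD}. Topology can rule this out: there are closed 3-manifolds that force the treewidth to be arbitrarily large \cite{HSW}. \emph{Twin-width}, introduced by Bonnet, Kim, Thomass\'e and Watrigant \cite{BKTW}, is bounded on many more graph classes and still supports efficient first-order model checking.\footnote{Provided that a contraction sequence is given with the input. See Section~\ref{sec:prelims} for the definitions.}

This raises the following question. How small can the twin-width $\tww(\Gamma(\tri))$ of the dual graph be made by a good choice of a triangulation $\tri$ of a given $d$-manifold? Bonnet and Husz\'ar \cite[Theorem~1]{BH1} analyzed Whitney's triangulation method and obtained the bound $d^{O(d)}$ for all compact smooth $d$-manifolds. In their paper, as in this one, a \emph{triangulation} is a simplicial complex. Very recently, the same authors \cite{BH2} showed that twin-width four can be achieved in every dimension if \emph{generalized} triangulations are allowed. They insert long chains of ``pillows'' between adjacent simplices, and then follow the proof by Berg\'e, Bonnet and D\'epr\'es \cite{BBD} that long subdivisions of graphs have twin-width at most four. A pillow consists of two $d$-simplices with the same vertices, so the outcome is not a simplicial complex. For simplicial complexes, $d^{O(d)}$ has to our knowledge remained the best bound, and no lower bound growing with $d$ was known.

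In this work we determine the true order of growth. Our first result is an upper bound, which needs neither a smooth nor a piecewise-linear structure.

\begin{theorem}
\label{thm:upper}
Let $d\geq2$. Every triangulation $\tri$ of a compact $d$-manifold has a simplicial subdivision $\tri^\ast$ with
\[
  \tww(\Gamma(\tri^\ast))<\sqrt{8(d+1)},
\]
and with $\tww(\Gamma(\tri^\ast))\leq4$ if $d\leq5$. If $\tri$ has $n$ simplices of dimension $d$, then $\tri^\ast$ has $O(d^{5/2}\,n\log(dn))$.
\end{theorem}

In view of \cite{BH2} one might hope to remove the dependence on $d$ altogether. Our second result shows that this is impossible, because twin-width below $\sqrt d$ restricts the topology.

\begin{theorem}
\label{thm:lower}
Let $\tri$ be a triangulation of a closed $d$-manifold $\mfd$, and let $k=\tww(\Gamma(\tri))$. If $d\geq k^2+11k+12$, then
\[
  H_i(\mfd;\F)=0\qquad\text{whenever}\quad 3k+4<i<d-(3k+4).
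\]
In particular, if $H_{\lfloor d/2\rfloor}(\mfd;\F)\neq0$, then $k>\sqrt d-6$.
\end{theorem}

The last statement applies, for instance, to the $d$-torus, to $\mathbb{RP}^d$ and to $S^{\lfloor d/2\rfloor}\times S^{\lceil d/2\rceil}$. For $d\geq72$ none of these manifolds has a triangulation of twin-width at most four, so the theorem of \cite{BH2} has no simplicial counterpart. The next result covers all dimensions from three on, and it also shows that the constant in \cite{BH2} cannot be lowered.\footnote{For $d=3$ it is a direct combination of results in \cite{ACHO} and \cite{HSW}. Our contribution is the case $d\geq4$.}

\begin{theorem}
\label{thm:four}
For every $d\geq3$ there is a closed smooth $d$-manifold such that all of its triangulations, simplicial or generalized, have dual graphs of twin-width at least four.
\end{theorem}

Let $t(d)$ be the least integer such that every compact triangulable $d$-manifold has a triangulation $\tri$ with $\tww(\Gamma(\tri))\leq t(d)$. The three theorems give the following.

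\begin{corollary}
\label{cor:main}
We have $t(3)=t(4)=t(5)=4$, and $\sqrt d-6<t(d)<\sqrt{8(d+1)}$ for all $d\geq2$. The same holds if only smooth manifolds are considered.
\end{corollary}

As all compact 3-manifolds are triangulable \cite{Moise}, the optimal value of the universal constant in \cite[Corollary~2]{BH1} is four.

\begin{remark}
For large $d$ the two bounds in Corollary~\ref{cor:main} differ by a factor of $2\sqrt2+o(1)$. We do not determine the limit of $t(d)/\sqrt d$, nor whether it exists.
\end{remark}

\paragraph*{Outline of the paper.} Section~\ref{sec:prelims} collects definitions and the known results that we use. Section~\ref{sec:tubes} describes the subdivision $\tri^\ast$, and Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. The lower bounds, Theorems~\ref{thm:lower} and~\ref{thm:four}, are proved in Section~\ref{sec:lower}.

\section{Preliminaries}
\label{sec:prelims}

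\paragraph*{Basic notation.} We write $[m]=\{1,\ldots,m\}$, and $S-x$ for $S\setminus\{x\}$. Graphs are finite and simple. We call their vertices \emph{nodes}, and keep the word \emph{vertex} for simplicial complexes.

\subsection{Contraction sequences and twin-width}

We use the description of twin-width by partitions \cite{BKTW}. Let $\prt$ be a partition of the node set of a graph $G$. Two distinct parts are \emph{neighbors} if some edge joins them; this defines the \emph{quotient graph} $G/\prt$. They are \emph{red neighbors} if there is both an edge and a non-edge between them. The \emph{degree} and the \emph{red degree} of a part count its neighbors and its red neighbors, respectively.

A \emph{contraction sequence} is a sequence of partitions $\prt_0,\prt_1,\ldots$ that starts with the partition into singletons, ends with a single part, and merges two parts at each step. Its \emph{width} is the largest red degree that occurs. The \emph{twin-width} $\tww(G)$ is the least width of a contraction sequence. It does not increase when we pass to an induced subgraph. Note also that merging two parts never increases the degree of a third part.

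\paragraph*{Two known results.} The first is the case of \cite[Theorem~7]{BBD} in which all edges are red.

\begin{theorem}[Berg\'e, Bonnet and D\'epr\'es]
\label{thm:BBD}
Let $H$ be obtained from a graph with at most $N$ nodes and maximum degree at most four by subdividing each edge at least $2\lceil\log_2N\rceil-1$ times. Then $H$ has a contraction sequence in which every part has degree at most four.
\end{theorem}

The second is \cite[Corollary~1.10]{ACHO}, which builds on a theorem of Korhonen \cite{Korhonen}.

\begin{theorem}[Ahn, Chakraborti, Hendrey and Oum]
\label{thm:ACHO}
For every $\Delta$, the graphs of maximum degree at most $\Delta$ and twin-width at most three have bounded treewidth.
\end{theorem}

\subsection{Background in topology}

For cup products and Poincar\'e duality we refer to \cite[Chapter~3]{Hatcher}.

\paragraph*{Triangulations and dual graphs.} A \emph{triangulation} of a compact $d$-manifold $\mfd$ is a finite simplicial complex $\tri$ whose realization is homeomorphic to $\mfd$. Every compact smooth manifold has one \cite{Whitney}. We identify simplices with their vertex sets, and call those of dimension $d$ and $d-1$ \emph{facets} and \emph{ridges}. The \emph{dual graph} $\Gamma(\tri)$ has the facets as nodes, two of them being adjacent if they share a ridge. A ridge lies in at most two facets. If $\mfd$ is closed, then it lies in exactly two, so $\Gamma(\tri)$ is $(d+1)$-regular and the sum $[\tri]$ of all facets is the fundamental cycle over $\F$.

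A \emph{generalized triangulation} presents $\mfd$ as a quotient of finitely many disjoint $d$-simplices by affine identifications of pairs of their $(d-1)$-faces. Its dual graph records which simplices are glued; we discard loops and multiple edges. Generalized triangulations will only be needed in Section~\ref{ssec:four}.

\paragraph*{Cliques in dual graphs.} The following elementary facts use that $\tri$ is simplicial.

\begin{proposition}
\label{prop:cliques}
Let $\tri$ be a triangulation of a closed $d$-manifold and let $G=\Gamma(\tri)$.
\begin{enumerate}
\item Each maximal clique $K$ of $G$ consists of all facets contained in a set $\Sigma_K$ of $d+2$ vertices.
\item Each edge lies in exactly one maximal clique. Thus two maximal cliques share at most one node, and a node outside a maximal clique has at most one neighbor in it.
\item Two distinct non-adjacent nodes have at most two common neighbors.
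\end{enumerate}
\end{proposition}

\begin{proof}
Let $u=\rho\cup\{x\}$ and $v=\rho\cup\{y\}$ be adjacent facets, and let $w$ be a common neighbor. As $w$ does not contain the ridge $\rho$, the ridge $w\cap u$ contains $x$, and the ridge $w\cap v$ contains $y$. Hence $w=(w\cap u)\cup\{y\}\subset u\cup v$. Conversely, any two facets inside the $(d+2)$-set $u\cup v$ are adjacent. This proves the first two statements.

If $u,v$ are non-adjacent and have a common neighbor $w$, then $|u\cap v|=d-1$ and $w\supset u\cap v$. So $w\cap u$ is one of the two ridges of $u$ that contain $u\cap v$, and this ridge determines $w$.
\end{proof}

\section{Subdividing a simplex into tubes}
\label{sec:tubes}

The \emph{stellar subdivision} of a facet $\sigma$ at a new vertex $p$ replaces $\sigma$ by the facets $(\sigma-c)\cup\{p\}$, $c\in\sigma$. It leaves the boundary of $\sigma$ unchanged and turns a simplicial complex into a simplicial complex. We use it to build a simplicial substitute for the chains of pillows in \cite{BH2}.

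\paragraph*{The construction.} Fix an integer $L\geq3$, and treat every facet $\sigma$ of $\tri$ as follows. First subdivide $\sigma$ at a new vertex $p$, and put $p^c_0=p$ for all $c\in\sigma$. Then, for each $c\in\sigma$ and for $t=1,\ldots,L$ in turn, subdivide $(\sigma-c)\cup\{p^c_{t-1}\}$ at a new vertex $p^c_t$. Call the resulting triangulation $\tri_L$. Its facets inside $\sigma$ are
\[
 \langle c,x,t\rangle=(\sigma\setminus\{c,x\})\cup\{p^c_{t-1},p^c_t\}
 \qquad\text{and}\qquad
 \langle c\rangle=(\sigma-c)\cup\{p^c_L\},
\]
where $c,x\in\sigma$ are distinct and $t\in[L]$. There are $(d+1)(dL+1)$ of them.

\paragraph*{The dual graph.} For an integer $D\geq3$, the \emph{$(D,L)$-gadget} is the graph with nodes $\langle c,x,t\rangle$ and $\langle c\rangle$, for distinct $c,x\in[D]$ and $t\in[L]$, and with the following edges.
\begin{itemize}
\item For fixed $c$ and $t$, the nodes $\langle c,x,t\rangle$ form a clique, called \emph{layer $t$ of tube $c$}.
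\item For $t<L$, the node $\langle c,x,t\rangle$ is adjacent to $\langle c,x,t+1\rangle$.
\item The node $\langle c,x,L\rangle$ is adjacent to $\langle c\rangle$, the \emph{cap} of tube $c$.
\item The node $\langle c,x,1\rangle$ is adjacent to $\langle x,c,1\rangle$.
\end{itemize}
A \emph{$(D,L)$-network of order $n$} consists of $n$ disjoint $(D,L)$-gadgets and a matching on their caps, where each matching edge joins two different gadgets and no two edges join the same pair of gadgets.

\begin{proposition}
\label{prop:network}
If $\tri$ has $n$ facets and $D\geq d+1$, then $\Gamma(\tri_L)$ is an induced subgraph of a $(D,L)$-network of order $n$.
\end{proposition}

\begin{proof}
Identify a facet $\sigma$ of $\tri$ with $[d+1]$. Each pair of facets listed above shares a ridge. The list gives $d+1$ neighbors of $\langle c,x,t\rangle$, so there are no others. It gives $d$ neighbors of $\langle c\rangle$, whose remaining ridge is the ridge $\sigma-c$ of $\tri$. That ridge lies on the boundary of the manifold, or in a cap inside the other facet of $\tri$ containing it. Hence $\Gamma(\tri_L)$ is a $(d+1,L)$-network. Finally, the $(d+1,L)$-gadget is an induced subgraph of the $(D,L)$-gadget, with caps corresponding to caps.
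\end{proof}

\section{The proof of Theorem \ref{thm:upper}}
\label{sec:upper}

The upper bound reduces to the following statement about networks.

\begin{theorem}
\label{thm:network}
Let $a\geq2$, $b\geq3$ and $n\geq1$ be integers, and put $\lambda=2\lceil\log_2(2abn)\rceil$ and $L=(a+b-1)\lambda+1$. Every $(ab,L)$-network of order $n$ has twin-width at most $2a+b-3$.
\end{theorem}

We first derive Theorem~\ref{thm:upper} from it.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $d\leq5$, take $a=2$ and $b=3$, so that $2a+b-3=4$. Otherwise take $a=\lceil\sqrt{(d+1)/2}\,\rceil$ and $b=\lceil\sqrt{2(d+1)}\,\rceil$. In both cases $ab\geq d+1$ and $2a+b-3<\sqrt{8(d+1)}$. Let $\tri^\ast=\tri_L$, with $L$ as in Theorem~\ref{thm:network}. That theorem and Proposition~\ref{prop:network} give $\tww(\Gamma(\tri^\ast))\leq2a+b-3$. The number of facets is $n(d+1)(dL+1)=O(d^{5/2}n\log(dn))$.
\end{proof}

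\begin{proof}[Proof of Theorem~\ref{thm:network}]
Put $k=2a+b-3$, and note that $k\geq a+b-1\geq\max\{4,a+1,b+1\}$. In three epochs we contract a gadget to a tree of maximum degree three. The caps remain singletons, so no red neighbors arise between different gadgets, and the gadgets can be treated one after the other. Split the index set $[ab]$ into $a$ \emph{groups} of size $b$.

\step{The first epoch: contracting the tubes.}
For $X\subseteq[ab]-c$ write $\langle c,X,t\rangle=\{\langle c,x,t\rangle:x\in X\}$. To \emph{zip} two disjoint sets $X,X'$ in tube $c$ means to merge the parts $\langle c,X,t\rangle$ and $\langle c,X',t\rangle$ for $t=L,L-1,\ldots,1$, in this order. By repeated zipping we reach the partition whose parts are the caps and the sets $\langle c,g-c,t\rangle$, where $g$ is a group. Two parts in the same layer of a tube are never red neighbors, and neither are a cap and a part in layer $L$. So a part in a layer $t\geq2$ has at most three red neighbors: one in layer $t+1$ and two in layer $t-1$. A part in layer $1$ has at most $b+1$: one in layer $2$ and at most $b$ in other tubes.

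Next, in each tube we zip the $a$ sets $g-c$ together, one at a time, but now stop at $t=2$. A part in layer $2$ has at most $a+1$ red neighbors, and the other bounds are unchanged. Each layer $t\geq2$ is now a single part.

Finally, for each $c$, with $h$ the group of $c$, we merge layer $2$ of tube $c$ with $\langle c,h-c,1\rangle$. We call the result the \emph{hub} of $c$, and we call the parts $\langle c,g,1\rangle$ with $g\neq h$ the \emph{wings} of $c$. The hub is adjacent to its $a-1$ wings, to $b-1$ parts in other tubes and to layer $3$. A wing is adjacent to its hub, to $a-2$ other wings of $c$ and to $b$ parts in other tubes. So these parts have degree $a+b-1\leq k$. At the end of this epoch all parts have degree at most $k$, and from now on we bound degrees rather than red degrees.

\step{Clusters.}
We maintain a partition of each group into \emph{clusters}, initially singletons. A cluster $C$ in the group $h$ has one hub, which is the union of the hubs of its members. For each group $g\neq h$ it has one wing, $\bigcup_{c\in C}\langle c,g,1\rangle$. The remaining parts in the tubes of $C$, together with the hub, induce a tree in the quotient graph. We root this tree at the hub and measure depth from there. Initially it is a path, with the cap at depth $L-1=(a+b-1)\lambda$.

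Let $r\geq1$, and suppose that the trees of two clusters each have exactly one part at every depth up to $(r+1)\lambda$. An \emph{$r$-join} merges their parts at depth $1$, then those at depth $2$, and so on up to depth $r\lambda$, and finally merges the two hubs. Before this last merge, every new part has degree at most four. The outcome is one tree, with exactly one part at every depth up to $r\lambda$ and a new part of degree three at depth $r\lambda$. Hence joins can be repeated with decreasing values of $r$.

\step{The second epoch: one cluster per group.}
We treat the groups in turn. In a group $h$ we start with one singleton cluster and add the other $b-1$ to it, using $r=a+b-2,a+b-3,\ldots,a$. Each time we perform an $r$-join, and then for each $g\neq h$ we merge the two wings that belong to $g$.

The merged hub is adjacent to one part of depth $1$, to $2(a-1)$ wings, and to at most $b-2$ hubs of other clusters in $h$. A merged wing belonging to $g$ is adjacent to its hub, to at most $2(a-2)$ other wings of the two clusters, and to one wing of each of the at most $b$ clusters in $g$. In both cases the degree is at most $2a+b-3=k$.

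\step{The third epoch: one tree per gadget.}
Each group is now a cluster, so every wing has exactly one neighbor outside its own cluster. We merge the wings into their hubs, one at a time. Throughout, a hub has one neighbor of depth $1$ and one neighbor for each other group, so its degree is $a$. We then unite the $a$ trees by $r$-joins with $r=a-1,\ldots,1$. The hubs still have degree at most $a$.

\step{Conclusion.}
Each gadget has become a tree of maximum degree three. Its $ab+1$ leaves (the caps and the hub) and its $ab-1$ nodes of degree three all lie at depths divisible by $\lambda$. The matching joins leaves of different trees. Thus the quotient of the whole network arises from a graph with at most $2abn$ nodes and maximum degree three by subdividing every edge at least $\lambda-1$ times. By Theorem~\ref{thm:BBD}, the sequence can be completed with all degrees at most $4\leq k$.
\end{proof}

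\section{Manifolds that force large twin-width}
\label{sec:lower}

We now turn to the lower bounds. We first show that closed triangulations of twin-width below $\sqrt d-6$ have a very special form, which gives Theorem~\ref{thm:lower}. Then we prove Theorem~\ref{thm:four} by way of treewidth.

\subsection{Triangulations of small twin-width are boundaries}

\begin{theorem}
\label{thm:filling}
Let $\tri$ be a triangulation of a closed $d$-manifold, let $k=\tww(\Gamma(\tri))$ and put $j=3k+4$. If $d\geq k^2+11k+12$, then there is a family $\mathcal S$ of $(d+2)$-sets of vertices of $\tri$ with the following properties.
\begin{enumerate}
\item Every facet of $\tri$ lies in exactly one member of $\mathcal S$.
\item Every member of $\mathcal S$ has at most $j$ subsets of size $d+1$ that are not facets of $\tri$, and each such subset lies in exactly two members of $\mathcal S$.
\end{enumerate}
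\end{theorem}

The conclusion resembles the definition of \emph{$j$-stacked} manifolds by Murai and Nevo \cite{MN}, who prove vanishing results for their Betti numbers. We do not claim that $\mathcal S$ generates a manifold, so we deduce Theorem~\ref{thm:lower} directly.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\fil\supset\tri$ be the simplicial complex generated by $\mathcal S$. By Theorem~\ref{thm:filling},
\begin{equation}
\label{eq:boundary}
 [\tri]=\sum_{\Sigma\in\mathcal S}\partial\Sigma
\end{equation}
as chains of $\fil$ over $\F$. For $\Sigma\in\mathcal S$ there are at least $d+2-j$ vertices $x\in\Sigma$ with $\Sigma-x\in\tri$. A subset of $\Sigma$ of size at most $d+1-j$ misses one of them, and so belongs to $\tri$. Hence $\fil$ and $\tri$ have the same simplices up to dimension $d-j$.

Let $j<i<d-j$, and let $\alpha,\beta$ be simplicial $\F$-cocycles of $\tri$ of degrees $i$ and $d-i$. Both degrees are less than $d-j$, so $\alpha$ and $\beta$ are also cocycles of $\fil$. Then so is $\alpha\smile\beta$ (computed with any fixed order of the vertices), and by \eqref{eq:boundary} it vanishes on $[\tri]$. By Poincar\'e duality the pairing $H^i(\mfd;\F)\times H^{d-i}(\mfd;\F)\to\F$ is non-degenerate. Therefore $H^i(\mfd;\F)=0$, and so $H_i(\mfd;\F)=0$.

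For the last statement, note that $d\geq k^2+11k+12$ implies $d\geq 2j+2$, so that $j<\lfloor d/2\rfloor<d-j$. Thus $H_{\lfloor d/2\rfloor}(\mfd;\F)\neq0$ forces $d<k^2+11k+12<(k+6)^2$.
\end{proof}

To prove Theorem~\ref{thm:filling}, we take for $\mathcal S$ the sets $\Sigma_K$ of the very large cliques $K$. The failure of \eqref{eq:boundary} is then measured by a $d$-cycle $Z$. If $Z$ were non-empty, it would give rise to more edges than a contraction sequence of width $k$ can accommodate.

\begin{proof}[Proof of Theorem~\ref{thm:filling}]
Let $G=\Gamma(\tri)$. We use Proposition~\ref{prop:cliques} throughout. The hypothesis on $d$ implies
\begin{equation}
\label{eq:room}
 d\geq 3j\qquad\text{and}\qquad d\geq 2(j+k+1).
\end{equation}

\step{Preparations.}
Call a maximal clique $K$ of $G$ \emph{big} if $|K|\geq d+2-j$. A node of a big clique has at most $j$ neighbors outside it. As $j<d+1-j$, big cliques are pairwise disjoint. A node in no big clique is \emph{loose}. The big cliques and the singletons of loose nodes partition $V(G)$; we call these sets \emph{units}.

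For a big clique $K$ let $A_K=\{x\in\Sigma_K:\Sigma_K-x\in\tri\}$, so that $|A_K|=|K|$. The \emph{windows} of $K$ are the sets $\Sigma_K-y$ with $y\in\Sigma_K\setminus A_K$, that is, the $(d+1)$-subsets of $\Sigma_K$ that are not facets. There are at most $j$ of them. Each window $z$ of $K$ satisfies
\begin{equation}
\label{eq:window}
 A_K\subseteq z\qquad\text{and}\qquad|z\setminus A_K|\leq j-1.
\end{equation}
No set $z$ is a window of three big cliques $K_1,K_2,K_3$. Otherwise, by \eqref{eq:room} and \eqref{eq:window}, some $x$ would lie in all three sets $A_{K_s}$, and the ridge $z-x$ would lie in the three distinct facets $\Sigma_{K_s}-x$. Call a window \emph{open} if it belongs to exactly one big clique.

Let $Z$ consist of the loose facets and the open windows, and let $\ell$ and $\omega$ be their respective numbers. It suffices to prove that $Z=\emptyset$, since then $\mathcal S=\{\Sigma_K:K\text{ big}\}$ is as required. If there is only one unit, then $G$ is a clique on $d+2$ nodes and $Z=\emptyset$. So we assume that there are at least two units.

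\step{Finding many edges.}
In the $\F$-chain complex of the full simplex on the vertices of $\tri$, the sum of the members of $Z$ equals $[\tri]+\sum_{K\text{ big}}\partial\Sigma_K$. This is a cycle. Consequently, every $d$-set of vertices lies in an even number of members of $Z$.

For $z\in Z$ let $U(z)$ be the unit $\{z\}$ if $z$ is a loose facet, and the big clique to which $z$ belongs if it is an open window. A $d$-subset $\rho$ of $z$ is \emph{exposed in $z$} if it lies in a facet from $U(z)$, and \emph{hidden in $z$} otherwise. In a loose facet every $d$-subset is exposed. If $z$ is an open window of $K$ and $x\in z$, then the only $(d+1)$-subsets of $\Sigma_K$ that contain $z-x$ are $z$ and $\Sigma_K-x$. So $z-x$ is exposed exactly when $x\in A_K$, and in that case it lies in just one facet from $K$ and in just one window of $K$. By \eqref{eq:window}, at most $j-1$ sets are hidden in $z$.

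It follows that distinct members of $Z$ in which $\rho$ is exposed have distinct units. As a ridge lies in only two facets, $\rho$ is exposed in at most two members of $Z$. If it is exposed in two members $z,z'$, we call $\rho$ a \emph{bridge}, and identify it with the edge of $G$ between the two facets that contain it. This edge joins $U(z)$ to $U(z')$.

\begin{claim}
\label{cl:many}
The number $B$ of bridges satisfies $(d+1)(\ell+\omega)\leq2B+2(j-1)\omega$.
\end{claim}

\begin{proof}
Suppose that a $d$-set $\rho$ is exposed in $e$ members of $Z$ and hidden in $h$ members. If $\rho$ is a bridge, then $e+h\leq2+2h$. Otherwise $e\leq1$, and since $e+h$ is even, $e+h\leq2h$. Now sum over all $\rho$.
\end{proof}

\step{Orienting the edges.}
Fix a contraction sequence $\prt_0,\prt_1,\ldots$ of $G$ of width $k$. A part is \emph{pure} if it is contained in a unit. For a node $v$, let $\theta(v)$ be the first index $t$ such that the part of $\prt_t$ containing $v$ is not pure. Order the nodes by $\theta$, breaking ties arbitrarily, and direct each edge of $G$ from its earlier end (the \emph{tail}) to its later end (the \emph{head}). Thus all out-neighbors of $v$ lie in pure parts of $\prt_{\theta(v)-1}$. We count bridges according to their tails.

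\begin{claim}
\label{cl:loose}
At most $d\ell/2$ edges of $G$ have a loose tail.
\end{claim}

\begin{proof}
We first show that each loose node $v$ lies in a maximal clique $K(v)$ such that
\begin{equation}
\label{eq:Kv}
 \text{at most $k+1$ out-neighbors of $v$ lie outside $K(v)$.}
\end{equation}
At step $t=\theta(v)$ the part $\{v\}$ is merged with a part $Q$. The out-neighbors of $v$ lie in distinct units, because $v$ has at most one neighbor in each big clique. Hence they lie in distinct parts of $\prt_{t-1}$. Fix $w\in Q$, adjacent to $v$ if possible. If an out-neighbor of $v$ is outside $Q$ and not adjacent to $w$, then its part is a red neighbor of $Q\cup\{v\}$. So there are at most $k$ such out-neighbors. If $w$ is adjacent to $v$, let $K(v)$ be the maximal clique containing $vw$. It contains all common neighbors of $v$ and $w$, and $Q$ contains at most one out-neighbor, so \eqref{eq:Kv} holds. Otherwise $Q$ contains no neighbor of $v$, and $v,w$ have at most two common neighbors. Then $v$ has at most $k+2$ out-neighbors, and we choose $K(v)$ to contain one of them, if there are any.

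Now fix a maximal clique $K$ for which $X=\{v\text{ loose}:K(v)=K\}$ is non-empty, and put $q=|K|$ and $m=|X|$. We show that at most $m(d/2-k-1)$ edges of $K$ have an end in $X$. Summing over $K$ and adding the edges counted in \eqref{eq:Kv} then proves the claim.

The clique $K$ is not big, so $q-1\leq d-j$. Suppose first that $K$ contains a node of a big clique. That node has at most $j$ neighbors outside its big clique, so $q-1\leq j$. By \eqref{eq:room}, the number of edges in question is at most $mj\leq m(d/2-k-1)$.

Suppose now that all nodes of $K$ are loose. If $K\neq X$, let $u$ be the earliest node of $K\setminus X$. The other nodes of $K\setminus X$ are out-neighbors of $u$, and they lie outside $K(u)$ because $K(u)\cap K=\{u\}$. So \eqref{eq:Kv} gives $q-m\leq k+2$, which also holds if $K=X$. The number of edges of $K$ with an end in $X$ is therefore
\[
 \binom m2+m(q-m)=\frac m2\bigl((q-1)+(q-m)\bigr)\leq\frac m2\,(d-j+k+2)=m\Bigl(\frac d2-k-1\Bigr).\qedhere
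\]
\end{proof}

We say that a bridge \emph{leaves} an open window $z$ if it is exposed in $z$ and its tail lies in $U(z)$. Every bridge has a loose tail or leaves an open window.

\begin{claim}
\label{cl:window}
At most $(k+2)(k+3)/2$ bridges leave any open window.
\end{claim}

\begin{proof}
Let $z$ be an open window of $K$. The bridges leaving $z$ have distinct tails, since the tail of $z-x$ is $\Sigma_K-x$. Their heads lie outside $K$, and in distinct units. Indeed, suppose that two of them, $\rho$ and $\rho'$, have their heads in the same unit $U$. Then $z=\rho\cup\rho'$ is contained in the union of the facets from $U$. If $U$ is a singleton, this makes $z$ a facet, and otherwise it makes $z$ a window of a second big clique. Both are impossible.

For $v\in K$, call the part of $\prt_{\theta(v)-1}$ containing $v$ the \emph{batch} of $v$. The batches partition $K$, and $\theta$ is constant on each of them. Distinct batches have distinct values of $\theta$, because merging two subsets of $K$ gives a pure part. List the batches as $R_1,\ldots,R_p$ by increasing $\theta$, and let $e_s$ be the number of bridges that leave $z$ and have their tail in $R_s$.

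Let $t$ be the value of $\theta$ on $R_s$. At step $t$ the batch $R_s$ is merged with a part $Q$ that contains a node $w\notin K$. We count red neighbors of $P=R_s\cup Q$ in $\prt_t$.
\begin{itemize}
\item Each of $R_{s+1},\ldots,R_p$ contains a part of $\prt_t$, and that part is a neighbor of $P$ since $K$ is a clique. As $w$ has at most one neighbor in $K$, at least $p-s-1$ of these parts are red neighbors of $P$.
\item The heads of the $e_s$ bridges lie in distinct pure parts of $\prt_{t-1}$, all disjoint from $K$. At most one of these parts is $Q$. If $e_s\geq2$, then $|R_s|\geq2$, so each head has both a neighbor and a non-neighbor in $R_s$. In any case, at least $e_s-1$ red neighbors of $P$ are disjoint from $K$.
\end{itemize}
Hence $e_s\leq k+2-(p-s)$, and $e_1+\cdots+e_p\leq(k+2)+(k+1)+\cdots+1$.
\end{proof}

\step{Conclusion.}
Claims~\ref{cl:loose} and~\ref{cl:window} give $2B\leq d\ell+(k+2)(k+3)\omega$. As $2(j-1)=6k+6$, Claim~\ref{cl:many} yields
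\[
 (d+1)(\ell+\omega)\leq d\ell+(k^2+11k+12)\,\omega\leq d(\ell+\omega).
\]
Thus $\ell=\omega=0$, that is, $Z=\emptyset$.
\end{proof}

\subsection{Twin-width three does not suffice}
\label{ssec:four}

For Theorem~\ref{thm:four} we need manifolds of large treewidth in every dimension $d\geq3$. In dimension three they are provided by Husz\'ar, Spreer and Wagner \cite{HSW}: for every $N$ there is a closed 3-manifold all of whose generalized triangulations have dual graphs of treewidth at least $N$. In higher dimensions we use the next proposition. Its proof measures a subset by the cohomology classes supported on it, an idea that we take from Gromov \cite{Gromov}.

\begin{proposition}
\label{prop:treewidth}
For every $d\geq4$ there is an $\varepsilon_d>0$ with the following property. If $\mfd$ is a closed connected $d$-manifold with $\pi_1(\mfd)\cong\mathbb Z^m$, $m\geq2$, and $\tri$ is a simplicial or generalized triangulation of $\mfd$, then $\Gamma(\tri)$ has treewidth at least $\varepsilon_dm-1$.
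\end{proposition}

\begin{proof}
We use rational coefficients. A map from $\mfd$ to the $m$-torus that induces an isomorphism of fundamental groups is 2-connected. So it induces an isomorphism on $H^1$ and an injection on $H^2$. Thus $\dim H^1(\mfd)=m$, and any two linearly independent classes in $H^1(\mfd)$ have a non-zero cup product.

For a set $S$ of nodes of $\Gamma(\tri)$, let $\overline S$ be its complement, let $\mfd_S\subseteq\mfd$ be the union of the closed $d$-simplices in $S$, and put
\[
 V_S=\ker\bigl(H^1(\mfd)\to H^1(\mfd_{\overline S})\bigr).
\]
If $S$ and $S'$ are disjoint, then the product of a class in $V_S$ and a class in $V_{S'}$ lifts to $H^2(\mfd,\mfd_{\overline S}\cup\mfd_{\overline{S'}})=H^2(\mfd,\mfd)=0$. Call $S$ \emph{rich} if it induces a connected subgraph and $\dim V_S\geq2$. The set of all nodes is rich, and we have just seen that any two rich sets intersect. In a tree decomposition of $\Gamma(\tri)$, the bags that meet a given rich set form a subtree. By the Helly property of subtrees, some bag $X$ meets all rich sets.

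Let $C_1,\ldots,C_r$ be the components of $\Gamma(\tri)-X$. Then $r\leq(d+1)|X|$, and $\dim V_{C_s}\leq1$ for each $s$. The $d$-simplices that contain a given point of $\mfd$ induce a connected subgraph of $\Gamma(\tri)$. Therefore $\mfd\setminus\mfd_X$ is the disjoint union of the open sets $\mfd\setminus\mfd_{\overline{C_s}}$, and $H^1(\mfd,\mfd_X)=\bigoplus_sH^1(\mfd,\mfd_{\overline{C_s}})$. So the kernel of $H^1(\mfd)\to H^1(\mfd_X)$ is $\sum_sV_{C_s}$, which gives
\[
 m\leq(d+1)|X|+\dim H^1(\mfd_X).
\]
After two barycentric subdivisions, $\mfd_X$ is a simplicial complex with at most $c_d|X|$ edges, where $c_d$ depends only on $d$. Hence $|X|\geq m/(d+1+c_d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
For $d\geq4$, every finitely presented group is the fundamental group of a closed smooth $d$-manifold.\footnote{Take the boundary of a $(d+1)$-dimensional handlebody with one 0-handle, a 1-handle for each generator and a 2-handle for each relator.} Moreover, all 3-manifolds are smoothable. So by \cite{HSW} and Proposition~\ref{prop:treewidth}, for every $d\geq3$ and every $N$ there is a closed smooth $d$-manifold all of whose simplicial or generalized triangulations have dual graphs of treewidth at least $N$. These graphs have maximum degree at most $d+1$. By Theorem~\ref{thm:ACHO}, they have twin-width at least four once $N$ is large enough in terms of $d$.
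\end{proof}

\end{document}
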